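\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Huno}{\mathcal{H}^1}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of strong existence for the $2$d Griffith fracture model}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
Conti, Focardi and Iurlano showed that the planar Griffith energy attains its minimum among
displacements of class $C^1$ away from a closed crack. We give a short proof of this result for
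uniformly bounded displacements, and of the density lower bound on which it rests.
Earlier proofs approximate fields with a short jump set by Sobolev fields.
We dispense with that step. A dyadic stopping argument gives compactness, and a cut-off
function which is constant on each discarded square gives competitors without new jumps.
\end{minipage}
\end{center}

\section{Introduction}
In Griffith's theory, a brittle body at equilibrium balances its stored elastic energy against the
cost of its cracks. For a planar body $\Omega$, the variational model of Francfort and Marigo
\cite{FM} leads to the functional
\begin{equation}\label{e:E}
 E[u,\Gamma]:=\int_{\Omega\setminus\Gamma}\Big(\frac12\C e(u)\cdot e(u)+g(x,u)\Big)dx
 +\gamma\Huno(\Gamma\cap\Omega).
\end{equation}
The unknowns are a closed crack $\Gamma$ and a displacement $u$, with strain
$e(u)=(\nabla u+\nabla u^T)/2$. The data are the toughness $\gamma>0$, the potential $g$ of the
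loads, and a symmetric linear map $\C$ on $\R^{2\times2}$ such that, for some $\alpha>0$,
\begin{equation}\label{e:C}
 \C(\xi-\xi^T)=0,\qquad \C\xi\cdot\xi\ge\alpha|\xi+\xi^T|^2\qquad(\xi\in\R^{2\times2}).
\end{equation}

The standard route to existence comes from the work of De Giorgi, Carriero and Leaci \cite{DCL} on
the Mumford-Shah functional. One minimizes a weak version of the energy, in which the jump set $J_u$
takes the place of $\Gamma$, and then proves a density lower bound, which shows that closing $J_u$
adds no length. Their proof uses truncations, and these are not available when only $e(u)$ is
controlled.

Conti, Focardi and Iurlano \cite{CFI16,CFI19} overcame this by means of an approximation theorem
\cite{CFI17}. A short jump set is covered by discs, and in each disc $u$ is interpolated on an
infinite triangulation which refines towards the boundary and whose edges all avoid $J_u$.
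Chambolle, Conti and Iurlano \cite{CCI} found a second proof, valid in every dimension, on which
\cite{CC19,FLS} build. Their approximation combines the Korn-Poincar\'e and mollification
estimates of \cite{CCF} with a Whitney decomposition of a well-chosen boundary layer and a partition
of unity; see \cite{CCS} for a stronger result of this type.
We show that no approximation theorem is needed to obtain the following.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^2$ be open, bounded and Lipschitz, let $\gamma,M>0$, and let $\C$ satisfy
\eqref{e:C}. Set $K:=\{z\in\R^2:|z|\le M\}$ and suppose that either
\begin{itemize}
\item[(a)] $g=g(z)$ belongs to $C^0(\R^2)$; or
\item[(b)] $g=g(x,z)$ is bounded and measurable in $x$ on $\Omega\times K$, and there
$|g(x,z)-g(x,z')|\le L|z-z'|^\sigma$ for some $L>0$ and $\sigma\in(0,1]$.
\end{itemize}
Then $E$ attains its minimum on
\[
 \calA:=\{(u,\Gamma):\ \Gamma\subset\overline\Omega\text{ closed},\
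 u\in C^1(\Omega\setminus\Gamma;\R^2),\ \|u\|_{L^\infty(\Omega)}\le M\}.
\]
In case {\rm(a)} this also holds with $\Huno(\Gamma)$ in place of $\Huno(\Gamma\cap\Omega)$.
\end{theorem}

Case (a) is Theorem 1.1 in the first version of \cite{CFI16}. Taken literally it is degenerate:
since there are no boundary conditions and $g$ does not depend on $x$, a constant field is a
minimizer. The substance of that note is its Theorem 2.1, the density lower bound. We prove this
bound for every bounded $g$, using only compactly supported perturbations, so that it holds under
any boundary conditions. We have added case (b) as an existence statement in which cracks can
occur. The H\"older condition serves only to pass from $H^1_{\rm loc}$ to $C^1$ away from the
crack. Continuity of $g(x,z)$ does not suffice for that step even in one dimension \cite{GP}.

Our proof keeps the blow-up scheme of \cite{DCL} and supplies it with three elementary facts.
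First, on a square containing little jump, $u$ is close to a rigid motion on nine tenths of the
area. This is a weak form of the inequality of Chambolle, Conti and Francfort \cite{CCF}, and we
prove it with their idea of using a simplex whose edges miss $J_u$.
Second, comparing these rigid motions across dyadic scales gives compactness. This is the scheme
by which Chambolle and Crismale \cite{CC22} obtain convergence almost everywhere; good and bad
dyadic squares also appear in \cite{Fr,CCI}. By stopping at the first bad square we get
convergence in $L^2$ outside a family of squares whose sides have small sum.
Third, most circles about the origin miss these squares, so a radial cut-off function can do all
its variation on such circles. Choosing a circle that misses a short set is familiar from the
planar Mumford-Shah theory \cite{David}.

The simplification comes from combining the stopping rule with this cut-off. The values of $u$ on
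the bad squares never have to be estimated or repaired, and no triangulation, Whitney
decomposition or partition of unity is constructed. The bound $|u|\le M$ turns the elastic problem
into an obstacle problem, and we include a proof of the regularity needed for it.
The argument is planar, since in higher dimension a small jump set can meet every sphere.
We do not treat the unbounded displacements or the $p$-growth energies of \cite{CFI19}.

\section{Proof of the main result}

We begin with the weak formulation. For $U\subset\R^2$ open and bounded, $SBD^2(U)$ consists of the
fields $u\in L^1(U;\R^2)$ whose symmetrized distributional gradient is a finite measure
$Eu=e(u)\,dx+[u]\odot\nu_u\,\Huno|_{J_u}$, with $e(u)\in L^2$ and $\Huno(J_u)<\infty$.
We write $SBD^2(U;K)$ for those with values in $K$, and set
\[
 f(\xi):=\frac12\C\xi\cdot\xi,\qquad
 F[u;S]:=\int_S f(e(u))\,dx+\gamma\Huno(J_u\cap S),\qquad
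 E^*[u]:=F[u;\Omega]+\int_\Omega g(x,u)\,dx .
\]
A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. Squares are open, and $|S|$ is the
Lebesgue measure of $S$. Unless otherwise stated, constants $c$ depend at most on $\C$.
Besides the Poincar\'e inequality and the Morrey and Campanato criteria for H\"older continuity
\cite[Chapter 5]{GM}, we use four classical facts.
\begin{itemize}
\item[(F1)] \emph{Slicing} \cite{ACD}. Let $u$ be $SBD^2$ on a square and $\xi\ne0$. On almost every
line $x+\R\xi$ that misses $J_u$, the function $t\mapsto u(x+t\xi)\cdot\xi$ has an absolutely
continuous representative, with derivative $e(u)(x+t\xi)\xi\cdot\xi$.
\item[(F2)] \emph{Compactness under an $L^\infty$ bound} \cite{BCD}. If $u_h\in SBD^2(U;K)$ and
$\sup_hF[u_h;U]<\infty$, then a subsequence converges in $L^1$ to some $u\in SBD^2(U;K)$, and
$F[u;U]\le\liminf_h F[u_h;U]$ along it.
\item[(F3)] \emph{Korn's inequality}. If $U$ is a disc or a square and $v,Ev\in L^2(U)$, then
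$v\in H^1(U)$ and $\|\nabla v-A\|_{L^2(U)}\le c\|e(v)\|_{L^2(U)}$ for a skew-symmetric matrix $A$.
If $v\in H^1_0(U)$, one can take $A=0$.
\item[(F4)] \emph{Densities} \cite[Chapter 2]{AFP}. Being rectifiable, $J_u$ satisfies
$\Huno(J_u\cap B_r(x))/(2r)\to1$ as $r\to0$ at $\Huno$-a.e.\ $x\in J_u$. If $\mu$ is a Radon measure
and $\limsup_{r\to0}\mu(B_r(x))/(2r)\ge t$ on a Borel set $S$, then $\mu(S)\ge t\Huno(S)$.
\end{itemize}

The regularity of the crack is contained in the next statement.

\begin{theorem}[Density lower bound]\label{t:dlb}
Let $\Lambda\ge0$, and let $u\in SBD^2(\Omega;K)$ satisfy
\begin{equation}\label{e:almost}
 F[u;B_r(x)]\le F[w;B_r(x)]+\Lambda r^2
\end{equation}
whenever $w\in SBD^2(\Omega;K)$ and $\{w\neq u\}\Subset B_r(x)\subset\Omega$.
There are $\vartheta_0,R_0>0$, depending only on $\C$, $\gamma$ and $\Lambda$, such that
\begin{equation}\label{e:dlb}
 F[u;B_\rho(x_0)]\ge\vartheta_0\rho\qquad
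 \text{if } x_0\in\overline{J_u},\ 0<\rho<R_0,\ B_\rho(x_0)\subset\Omega .
\end{equation}
Moreover, $\Huno(\Omega\cap\overline{J_u}\setminus J_u)=0$.
\end{theorem}

We first deduce Theorem \ref{t:main}. To respect the constraint we use the variations
\begin{equation}\label{e:var}
 v+\zeta\Delta_yv,\qquad\text{where}\quad
 \Delta_yv:=v(\cdot+y)+v(\cdot-y)-2v,\quad 0\le\zeta\le\tfrac12 .
\end{equation}
Their values are convex combinations of values of $v$, and $\Delta_y$ vanishes on affine maps.
The following lemma, which will also serve in the blow-up, is an instance of Nirenberg's
difference quotient method and Widman's hole filling \cite{Wi}.

\begin{lemma}[Elliptic regularity]\label{l:reg}
There is $\beta=\beta(\C)\in(0,1)$ with the following property. Let $v\in H^1(B_R;\R^2)$ satisfy
\begin{equation}\label{e:min}
 \int_{B_R}f(e(v))\,dx\le\int_{B_R}f\big(e(v+\zeta\Delta_yv)\big)\,dx
\end{equation}
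for all $\zeta\in C_c^\infty(B_R;[0,\frac12])$ and $|y|<\dist(\supp\zeta,\partial B_R)$.
Then, for every $A\in\R^{2\times2}$,
\[
 \sup_{B_{R/2}}|\nabla v-A|+R^\beta[\nabla v]_{C^{0,\beta}(B_{R/2})}
 \le\frac cR\|\nabla v-A\|_{L^2(B_R)} .
\]
\end{lemma}

\begin{proof}
We claim that, for every $A$ and every disc $B_{2r}(x)\Subset B_R$,
\begin{equation}\label{e:cacc}
 \int_{B_r(x)}|\nabla^2v|^2\le\frac c{r^2}\int_{B_{2r}(x)\setminus B_r(x)}|\nabla v-A|^2 .
\end{equation}
Rescale so that $B_r(x)=B_1$, and fix $\psi\in C^\infty_c(B_2;[0,1])$ equal to $1$ near
$\overline{B_1}$. For small $y$, taking $\zeta=t\psi^2$ in \eqref{e:min} and letting
$t\downarrow0$ gives
\begin{equation}\label{e:vi}
 \int\C e(v)\cdot e(\psi^2\Delta_yv)\ge0 .
\end{equation}
This is unchanged if an affine map is subtracted from $v$, so we may assume $A=0$. Put
$d:=v(\cdot+y)-v$, $X:=\|\nabla(\psi d)\|_{L^2}$ and $N:=\|\nabla v\|_{L^2(B_2\setminus B_1)}$.
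Expanding the nonnegative quadratic form $f$ gives
$\Delta_y[f(e(v))]\ge\C e(v)\cdot e(\Delta_yv)+f(e(d))$. We multiply by $\psi^2$, integrate and use
\eqref{e:vi}:
\[
 \int\psi^2f(e(d))\le\int f(e(v))\,\Delta_y(\psi^2)+2\int\C e(v)\cdot(\nabla\psi\odot\psi\Delta_yv)
 \le c|y|^2N^2+cN\|\psi\Delta_yv\|_{L^2}.
\]
The identity $\psi\Delta_yv=\psi d-(\psi d)(\cdot-y)+(\psi(\cdot-y)-\psi)\,d(\cdot-y)$ shows that
$\|\psi\Delta_yv\|_{L^2}\le|y|X+c|y|^2N$. Hence, by (F3) applied to $\psi d$,
\[
 X^2\le c\int\psi^2f(e(d))+c|y|^2N^2\le c|y|^2N^2+c|y|NX .
\]
Thus $X\le c|y|N$ for all small $y$, which proves \eqref{e:cacc}.

Now let $R=1$. By the Poincar\'e inequality on the annulus, for a suitable $A$ the right-hand side
of \eqref{e:cacc} is at most $c\int_{B_{2r}(x)\setminus B_r(x)}|\nabla^2v|^2$. Therefore
$\int_{B_r(x)}|\nabla^2v|^2\le\frac c{c+1}\int_{B_{2r}(x)}|\nabla^2v|^2$. Iterating, and using
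\eqref{e:cacc} at radius $1/10$, we find $\beta\in(0,1)$ such that
\[
 \int_{B_r(x)}|\nabla^2v|^2\le c\,r^{2\beta}\|\nabla v-A\|^2_{L^2(B_1)}
 \qquad\text{for all }A,\ x\in B_{3/4},\ r\le\tfrac1{10}.
\]
Morrey's Dirichlet growth theorem bounds the H\"older seminorm of $\nabla v$, and the bound on
the supremum follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In case (a), let $z_0$ minimize $g$ on $K$. A pair of finite energy has $|\Gamma|=0$, hence energy
at least $|\Omega|g(z_0)$. This value is attained by $u\equiv z_0$, $\Gamma=\emptyset$, for either
form of the surface term.

In case (b), $E^*$ has a minimizer $u$ in $SBD^2(\Omega;K)$ by (F2). It satisfies
\eqref{e:almost} with $\Lambda=2\pi\sup_{\Omega\times K}|g|$, so Theorem \ref{t:dlb} gives
$E[u,\overline{J_u}]=E^*[u]$. By (F3), $u\in H^1_{\rm loc}(\Omega\setminus\overline{J_u})$.

To see that $u$ is $C^1$ there, take a disc $B_r\Subset\Omega\setminus\overline{J_u}$ with
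$r\le1$. Let $v$ minimize $\int_{B_r}f(e(v))$ over the convex set of $K$-valued fields in
$u+H^1_0(B_r)$, and put $Y:=\|\nabla(u-v)\|_{L^2(B_r)}$. We use in turn (F3), the minimality of $v$,
that of $u$, and the H\"older and Poincar\'e inequalities. With $c$ now depending also on $g$,
\[
 \frac{Y^2}c\le\int_{B_r}f(e(u-v))\le\int_{B_r}\big(f(e(u))-f(e(v))\big)
 \le L\int_{B_r}|u-v|^\sigma\le c\,r^2Y^\sigma .
\]
So $Y^2\le cr^{4/(2-\sigma)}\le cr^{2+\sigma}$. Lemma \ref{l:reg} applies to $v$, and hence
$\Phi(\rho):=\min_A\int_{B_\rho}|\nabla u-A|^2$ satisfies
\[
 \Phi(\rho)\le c(\rho/r)^{2+2\beta}\Phi(r)+c\,r^{2+\sigma}\qquad\text{for }\rho\le r/2 .
\]
Fix $0<\delta<\min\{2\beta,\sigma\}$. Iterating with a small fixed ratio $\rho/r$ gives
$\Phi(\rho)=O(\rho^{2+\delta})$, locally uniformly in the centre. By Campanato's criterion
$\nabla u$ is continuous on $\Omega\setminus\overline{J_u}$, so $(u,\overline{J_u})\in\calA$.

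Finally, let $(w,\Gamma)\in\calA$ have finite energy. We check that $w\in SBD^2(\Omega;K)$, as in
\cite[Proposition 4.4]{AFP}. Given an open set $U\Subset\Omega$, cover $\Gamma\cap\overline U$ by
finitely many open discs whose radii are less than $1/h$ and sum to at most
$\Huno(\Gamma\cap\Omega)+1$. Let $w_h$ be $0$ on these discs and $w$ on the rest of $U$. Then
$F[w_h;U]$ is bounded and $w_h\to w$ in $L^1(U)$, so $w\in SBD^2(U;K)$ by (F2). Since
$J_w\subset\Gamma$ and $|w|\le M$, the variation $|Ew|(U)$ is bounded independently of $U$. Thus
$w\in SBD^2(\Omega;K)$, and $E[u,\overline{J_u}]=E^*[u]\le E^*[w]\le E[w,\Gamma]$.
\end{proof}

We turn to Theorem \ref{t:dlb}. The blow-up will produce fields with bounded strain in $L^2$ and
vanishing jump length, but without a uniform $L^\infty$ bound, so (F2) does not apply to them.
Their compactness comes from an estimate on a single square.

\begin{lemma}[Rigidity on most of a square]\label{l:square}
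There are universal constants $\eta,c>0$ with the following property. If $q$ is a square of side
$\ell$, $u\in SBD^2(q)$, and
\begin{equation}\label{e:small}
 \Huno(J_u\cap q)\le\eta\,\ell,
\end{equation}
then there is a rigid motion $a_q$ such that $|u-a_q|\le c\|e(u)\|_{L^2(q)}$ on a subset of $q$ of
area at least $\frac9{10}|q|$.
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Put $m:=\|e(u)\|_{L^2(q)}$ and
$T(x,y):=|(u(y)-u(x))\cdot(y-x)|$. Fix $\xi\in(-1,1)^2\setminus\{0\}$. The lines parallel to $\xi$
that meet $J_u$ cover an area at most $\sqrt2\eta$ of $q$. For almost every other $x\in q$ with
$x+\xi\in q$, (F1) gives
\[
 T(x,x+\xi)\le2\int_0^1|e(u)|(x+t\xi)\,dt ,
\]
and the integral of the right-hand side over these $x$ is at most $2m$. By Chebyshev's inequality,
the $x$ with $T(x,x+\xi)>m/\eta$ form a set of area at most $4\eta$. Integrating in $\xi$, we see
that $\{T>m/\eta\}$ has measure at most $16\eta$ in $q\times q$.

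The triples $(x,y,z)\in q^3$ with $|\det(z-x,z-y)|<\eta$ also form a set whose measure tends to $0$
with $\eta$. We can therefore fix a universal $\eta$ such that
\[
 T(x,y),\ T(x,z),\ T(y,z)\le m/\eta\qquad\text{and}\qquad|\det(z-x,z-y)|\ge\eta
\]
on a subset of $q^3$ of measure at least $9/10$. By Fubini's theorem there are $x,y$ for which
these inequalities hold for all $z$ in a set $Z$ with $|Z|\ge9/10$. In particular
$|x-y|\ge\eta/\sqrt2$.

Let $a_q(z):=u(x)+\lambda(z-x)^\perp$, with $\lambda\in\R$ chosen so that $w:=u-a_q$ is parallel to
$y-x$ at the point $y$. Subtracting a rigid motion does not change $T$. Since $w(x)=0$, we get
$|w(y)|=T(x,y)/|y-x|\le cm$. For $z\in Z$ it follows that $|w(z)\cdot(z-x)|\le cm$ and
$|w(z)\cdot(z-y)|\le cm$, and Cramer's rule gives $|w(z)|\le cm$.
\end{proof}

\begin{proposition}[Compactness for vanishing jump sets]\label{p:comp}
Let $Q:=(-\frac12,\frac12)^2$, let $K_h$ be closed discs, and let $u_h\in SBD^2(Q;K_h)$ satisfy
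$\sup_h\|e(u_h)\|_{L^2(Q)}=:m<\infty$ and $\Huno(J_{u_h})\to0$. Along a subsequence, there are rigid
motions $a_h$, sets $\omega_h\subset Q$ and a field $v\in H^1(Q;\R^2)$ such that
\begin{itemize}
\item[(i)] $\omega_h$ is a countable union of squares, and the sum of their sides tends to $0$;
\item[(ii)] $\|u_h-a_h-v\|_{L^2(Q\setminus\omega_h)}\to0$, and $e(u_h)\rightharpoonup e(v)$ in
$L^2(Q)$;
\item[(iii)] there are smooth fields $v_h\to v$ in $H^1_{\rm loc}(B_{1/4})$ such that $a_h+v_h$ has
values in $K_h$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the following remark: an affine map bounded by $t$ on half of the area of a square is
bounded by $ct$ on the whole square. Indeed, for a nonconstant component $b$, the strip
$\{|b|\le t\}$ has width $2t/|\nabla b|$, and this must be at least a fixed fraction of the side.

\emph{Step 1: stopping.} Let $h$ be so large that $u:=u_h$ satisfies \eqref{e:small} on $Q$. Call
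a dyadic subsquare of $Q$ \emph{good} if it and all its ancestors satisfy \eqref{e:small}.
Let $\omega_h$ be the union of the maximal dyadic squares that are not good. These are disjoint and
violate \eqref{e:small}, so their sides sum to at most $\Huno(J_u)/\eta$. This proves (i).

For each good $q$ fix $a_q$ as in Lemma \ref{l:square}, and set $a_h:=a_Q$. For $k\ge0$ define
\[
 w_k(x):=a_q(x),\qquad\text{where $q$ is the smallest good square of side $\ge2^{-k}$ containing $x$.}
\]
Then $w_0=a_h$, and $w_{k+1}=w_k$ except on the good squares $q'$ of side $2^{-k-1}$. Let $q$ be
the parent of such a square. Both $a_q$ and $a_{q'}$ are within $c\|e(u)\|_{L^2(q)}$ of $u$ on a
subset of $q'$ of area at least $\frac9{10}|q'|-\frac1{10}|q|=\frac12|q'|$. By the remark,
$|a_{q'}-a_q|\le c\|e(u)\|_{L^2(q)}$ on all of $q'$. Squaring, integrating and summing over $q'$
gives $\|w_{k+1}-w_k\|_{L^2(Q)}\le c\,2^{-k}m$. So $w_k$ converges in $L^2(Q)$ to a field
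$\tilde u_h$, with
\begin{equation}\label{e:tail}
 \|\tilde u_h-w_k\|_{L^2(Q)}\le c\,2^{-k}m\qquad\text{for all }k\ge0 .
\end{equation}

Moreover, $\tilde u_h=u$ a.e.\ outside $\omega_h$. Indeed, almost every $x\notin\omega_h$ is a
Lebesgue point of $u$ and lies in a good square $q_k$ of side $2^{-k}$ for every $k$. Since
$\|e(u)\|_{L^2(q_k)}\to0$, we have $|a_{q_k}-u(x)|\le o(1)$ on half of $q_k$. By the remark,
$w_k(x)=a_{q_k}(x)\to u(x)$.

\emph{Step 2: the limit.} Fix $k$. By \eqref{e:tail}, the fields $w_k-a_h$ are bounded in $L^2$
uniformly in $h$. They lie in the finite-dimensional space of fields that are affine on each dyadic
square of side $2^{-k}$. Using \eqref{e:tail} again, the sequence $\tilde u_h-a_h$ is totally bounded
in $L^2(Q)$. Along a subsequence, $\tilde u_h-a_h\to v$ and $e(u_h)\rightharpoonup\bar e$ in
$L^2(Q)$.

Given $\xi\ne0$, let $S_h$ be the part of $Q$ covered by the lines parallel to $\xi$ that miss
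$\omega_h\cup J_{u_h}$. Then $|Q\setminus S_h|\to0$ by (i). For $\psi\in C_c^\infty(Q)$, (F1) gives
\[
 \int_{S_h}(\tilde u_h-a_h)\cdot\xi\ \partial_\xi\psi\,dx=-\int_{S_h}\psi\ e(u_h)\xi\cdot\xi\,dx .
\]
In the limit, $Ev\,\xi\cdot\xi=\bar e\,\xi\cdot\xi$ as distributions. As $\xi$ is arbitrary,
$Ev=\bar e$, and $v\in H^1(Q)$ by (F3). This proves (ii).

\emph{Step 3: the constraint.} For $x\in B_{1/4}$, the square $x+\frac12Q\subset Q$ has area
$\frac14>\frac2{10}$. It therefore contains two points $x\pm y$ at which $u_h\in K_h$ and
$|u_h-a_h|\le cm$. Taking the midpoint gives $\dist(a_h(x),K_h)\le cm$.
Let $a_h+p_h$ be the pointwise nearest-point projection of $a_h+v$ onto $K_h$. On $B_{1/4}$,
\[
 |p_h-v|=\dist(a_h+v,K_h)\le\min\{|u_h-a_h-v|,\ cm+|v|\}.
\]
Using the first bound outside $\omega_h$ and the second on $\omega_h$, we get $p_h\to v$ in
$L^2(B_{1/4})$. Let $v_h$ be the convolution of $p_h$ with an even nonnegative mollifier of radius
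$\delta_h\to0$, chosen so that $\|p_h-v\|_{L^2(B_{1/4})}/\delta_h\to0$. Then $v_h\to v$ in
$H^1_{\rm loc}(B_{1/4})$. Since $a_h+v_h$ is the mollification of $a_h+p_h$, it has values in $K_h$.
\end{proof}

We can now prove the decay estimate. For $u$ as in Theorem \ref{t:dlb}, set
\[
 G(x,r):=\max\{F[u;B_r(x)],\ r^{3/2}\}.
\]

\begin{lemma}[Decay]\label{l:decay}
There are $\tau,\eps\in(0,1)$, depending only on $\C$, $\gamma$ and $\Lambda$, such that
$B_r(x)\subset\Omega$ and $G(x,r)\le\eps r$ imply $G(x,\tau r)\le\tau^{3/2}G(x,r)$.
\end{lemma}

\begin{proof}
The number $\tau\le1/8$ is fixed at the end, in terms of $\C$ alone. Suppose that for each
$\eps=1/h$ the assertion fails for some field $\hat u_h$ on a disc $B_{r_h}(x_h)$, where $\Omega$
and $M$ may depend on $h$. Let $G_h\le r_h/h$ be the corresponding value of $G(x_h,r_h)$; note that
$r_h\le h^{-2}$. On $B_1$ define
\[
 u_h(x):=G_h^{-1/2}\,\hat u_h(x_h+r_hx).
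\]
Let $K_h$ be the correspondingly dilated constraint, and let $F_h$ be $F$ with $\gamma$ replaced by
$\gamma_h:=\gamma r_h/G_h\to\infty$. Then
\begin{equation}\label{e:contra}
 F_h[u_h;B_1]\le1,\qquad F_h[u_h;B_\tau]>\tau^{3/2}.
\end{equation}
By \eqref{e:almost}, $u_h$ minimizes $F_h[\,\cdot\,;B_1]$ among $K_h$-valued fields that agree with
it near $\partial B_1$, up to an error $\Lambda r_h^2/G_h\le\Lambda r_h^{1/2}\to0$. Since
$\Huno(J_{u_h})\le1/\gamma_h\to0$, Proposition \ref{p:comp} provides $a_h$, $\omega_h$, $v$ and
$v_h$, and $\int_Qf(e(v))\le1$.

Take $\zeta$ and $y$ as in Lemma \ref{l:reg} with $R=1/4$, and choose $\frac18\le s<t<\frac14$ with
$\supp\zeta\subset B_s$. Put
\[
 z:=v+\zeta\Delta_yv,\qquad z_h:=v_h+\zeta\Delta_yv_h .
\]
Then $z_h\to z$ in $H^1(B_t)$. The field $a_h+z_h$ is the variation \eqref{e:var} of $a_h+v_h$, so
it has values in $K_h$.

Let $I_h$ be the set of radii $\rho\in(s,t)$ for which $\partial B_\rho$ misses $\omega_h$. A square
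excludes an interval of radii no longer than its diagonal, so $|I_h|\to t-s$ by (i). Define
\[
 \varphi_h(x):=\frac{|I_h\cap(|x|,\infty)|}{|I_h|},\qquad
 w_h:=(1-\varphi_h)u_h+\varphi_h(a_h+z_h).
\]
The functions $\varphi_h$ equal $1$ on $B_s$, vanish outside $B_t$, and are uniformly Lipschitz.
They converge uniformly to the function $\varphi$ obtained by replacing $I_h$ with $(s,t)$.
Each $\varphi_h$ is constant on every square of $\omega_h$, so that
\begin{equation}\label{e:flat}
 \nabla\varphi_h=0\quad\text{on }\omega_h .
\end{equation}
The field $w_h$ belongs to $SBD^2(B_1;K_h)$ and equals $u_h$ outside $B_t$. Up to an $\Huno$-null
set, its jump set lies in $J_{u_h}\setminus B_s$. Since $z_h=v_h$ outside $B_s$,
\[
 e(w_h)=(1-\varphi_h)e(u_h)+\varphi_he(z_h)+\nabla\varphi_h\odot(a_h+v_h-u_h).
\]
By \eqref{e:flat}, (ii) and (iii), the last term tends to $0$ in $L^2$. Comparing $u_h$ with $w_h$
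and using the convexity of $f$, we obtain
\[
 \int\varphi f(e(u_h))\,dx+\gamma_h\Huno(J_{u_h}\cap B_s)\le\int\varphi f(e(z))\,dx+o(1).
\]
As $f$ is quadratic and $e(u_h)\rightharpoonup e(v)$, the first integral equals
$\int\varphi f(e(v))+\int\varphi f(e(u_h)-e(v))+o(1)$. Since $z=v$ outside $B_s$, it follows that
\begin{equation}\label{e:key}
 \int_{B_s}f\big(e(u_h)-e(v)\big)dx+\gamma_h\Huno(J_{u_h}\cap B_s)
 \le\int_{B_s}\big(f(e(z))-f(e(v))\big)dx+o(1).
\end{equation}

The left-hand side is nonnegative, so $v$ satisfies \eqref{e:min} on $B_{1/4}$. Lemma \ref{l:reg},
with the matrix $A$ from (F3), gives $f(e(v))\le c_0$ on $B_{1/8}$, where $c_0=c_0(\C)$.
On the other hand, for $\zeta=0$ the right-hand side of \eqref{e:key} tends to $0$. Hence
\[
 \lim_{h\to\infty}F_h[u_h;B_\tau]=\int_{B_\tau}f(e(v))\,dx\le\pi c_0\tau^2 .
\]
This contradicts \eqref{e:contra} if $\tau$ is chosen with $\pi c_0\tau^{1/2}<1$.
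\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dlb}]
Set $\vartheta_0:=\eps/2$ and $R_0:=\eps^2$. Suppose that $B_\rho(x_0)\subset\Omega$, $\rho<R_0$ and
$F[u;B_\rho(x_0)]<\vartheta_0\rho$, and put $r:=\rho/2$. Every $x\in B_r(x_0)$ has
$G(x,r)\le\eps r$, so Lemma \ref{l:decay} and induction give
\[
 \gamma\Huno(J_u\cap B_{\tau^kr}(x))\le G(x,\tau^kr)\le\tau^{k/2}\,\eps\,\tau^kr
 \qquad\text{for all }k\ge0 .
\]
Thus $J_u$ has density $1$ at no point of $B_r(x_0)$, and $\Huno(J_u\cap B_r(x_0))=0$ by (F4).
By (F3), $u\in H^1(B_r(x_0))$. A planar $H^1$ field has no jump points, because its mean oscillation
on a disc $B$ is at most $c\|\nabla u\|_{L^2(B)}$, which tends to $0$ as $B$ shrinks. So
$x_0\notin\overline{J_u}$, which proves \eqref{e:dlb}.

Finally, apply (F4) to the finite measure $F[u;\,\cdot\,]$ and the set
$S:=\Omega\cap\overline{J_u}\setminus J_u$. By \eqref{e:dlb},
\[
 \frac{\vartheta_0}2\Huno(S)\le F[u;S]=\int_Sf(e(u))\,dx<\infty .
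\]
Hence $S$ has zero area, the integral vanishes, and $\Huno(S)=0$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{ACD} L. Ambrosio, A. Coscia, G. Dal Maso,
Fine properties of functions with bounded deformation,
Arch. Rational Mech. Anal. 139 (1997), 201--238.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara,
Functions of Bounded Variation and Free Discontinuity Problems,
Oxford University Press, Oxford, 2000.

\bibitem{BCD} G. Bellettini, A. Coscia, G. Dal Maso,
Compactness and lower semicontinuity properties in $SBD(\Omega)$,
Math. Z. 228 (1998), 337--351.

\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia,
Korn and Poincar\'e-Korn inequalities for functions with a small jump set,
Math. Ann. 383 (2022), 1179--1216.

\bibitem{CCF} A. Chambolle, S. Conti, G. Francfort,
Korn-Poincar\'e inequalities for functions with a small jump set,
Indiana Univ. Math. J. 65 (2016), 1373--1399.

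\bibitem{CCI} A. Chambolle, S. Conti, F. Iurlano,
Approximation of functions with small jump sets and existence of strong minimizers of Griffith's
energy, J. Math. Pures Appl. 128 (2019), 119--139.

\bibitem{CC19} A. Chambolle, V. Crismale,
Existence of strong solutions to the Dirichlet problem for the Griffith energy,
Calc. Var. Partial Differential Equations 58 (2019), art. 136.

\bibitem{CC22} A. Chambolle, V. Crismale,
A general compactness theorem in $G(S)BD$, arXiv:2210.04355, 2022.

\bibitem{CFI16} S. Conti, M. Focardi, F. Iurlano,
Existence of minimizers for the 2d stationary Griffith fracture model,
arXiv:1603.02843v1, 2016. A revised version, set in $GSBD^2$, appeared in
C. R. Math. Acad. Sci. Paris 354 (2016), 1055--1059.

\bibitem{CFI17} S. Conti, M. Focardi, F. Iurlano,
Integral representation for functionals defined on $SBD^p$ in dimension two,
Arch. Rational Mech. Anal. 223 (2017), 1337--1374.

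\bibitem{CFI19} S. Conti, M. Focardi, F. Iurlano,
Existence of strong minimizers for the Griffith static fracture model in dimension two,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 455--474.

\bibitem{David} G. David,
Singular Sets of Minimizers for the Mumford-Shah Functional,
Birkh\"auser, Basel, 2005.

\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci,
Existence theorem for a minimum problem with free discontinuity set,
Arch. Rational Mech. Anal. 108 (1989), 195--218.

\bibitem{FM} G. A. Francfort, J.-J. Marigo,
Revisiting brittle fracture as an energy minimization problem,
J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{Fr} M. Friedrich,
A Korn-type inequality in $SBD$ for functions with small jump sets, arXiv:1505.00565, 2015.

\bibitem{FLS} M. Friedrich, C. Labourie, K. Stinson,
Strong existence for free discontinuity problems in linear elasticity, arXiv:2402.09396, 2024.

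\bibitem{GM} M. Giaquinta, L. Martinazzi,
An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs,
Edizioni della Normale, Pisa, 2012.

\bibitem{GP} R. Gratwick, D. Preiss,
A one-dimensional variational problem with continuous Lagrangian and singular minimizer,
Arch. Rational Mech. Anal. 202 (2011), 177--211.

\bibitem{Wi} K.-O. Widman,
H\"older continuity of solutions of elliptic systems,
Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}
\end{document}
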